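\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
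\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}

\title{The Block Characteristic Polynomial of a Haar Unitary Matrix\\ is a Non-Abelian Log-Correlated Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characteristic polynomial of an $N\times N$ matrix is the determinant of a $k\times k$ matrix polynomial, which encodes the eigenvalues together with $k$ coordinates of the eigenvectors. For a Haar unitary matrix, we prove that the log-correlated picture holds before taking the determinant. The logarithms of the $k$ singular values separate at rates given by the Weyl vector, and fluctuate as $k$ independent log-correlated Gaussian fields. Products of their powers converge to a multiplicative chaos throughout an explicit subcritical phase, which gives the leading order of their maxima. The jump of the polynomial across the unit circle, which for $k=1$ encodes the eigenvalue counting function, converges to a generalized random loop whose law is invariant under left and right multiplication by polynomial loops in $\SU(k)$. The proofs use (i) a matrix Szeg\H{o} recursion, (ii) an exact formula for its triangular part, and (iii) a decoupling estimate for the non-commuting increments at distinct points.
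\end{abstract}

\tableofcontents

\section{Introduction}

The characteristic polynomial of a generic $N\times N$ matrix $U$ is the linear relation satisfied by $e,Ue,\dots,U^Ne$, for a single vector $e$. If one starts from $k$ vectors, the relation has degree $N/k$ and its coefficients are $k\times k$ matrices. This article concerns the resulting matrix polynomial, whose determinant is the usual characteristic polynomial. We show that the basic limit theorems for the log-characteristic polynomial of a Haar unitary matrix are the abelian part of limit theorems for this object.

We first recall the scalar theory, beginning with Gaussian fluctuations and continuing with extreme values. For the circular unitary ensemble (CUE), Keating and Snaith \cite{KS} proved the central limit theorem at one point, and \cite{BHNY} explained it by a factorization into independent variables. Convergence of the whole field as a distribution is due to \cite{HKO}, and pointwise log-correlation to \cite{Bou}. The pointwise statement was later proved for $\beta$-ensembles \cite{BMP}, for Wigner matrices \cite{BM}, and by Mody for generalized Wigner matrices, including near the edge \cite{Mody}. The last paper is our starting point, and Theorem \ref{thm:clt} is modelled on its main theorem.

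Concerning large values, powers of the CUE characteristic polynomial converge to Gaussian multiplicative chaos \cite{Webb,NSW}. See \cite{CN,LN} for circular $\beta$-ensembles and \cite{CL} for i.i.d.\ matrices. The conjecture of \cite{FHK} on the maximum was established at leading order in \cite{ABB}, up to tightness in \cite{CMN}, and in law in \cite{PZ,LNPZ}. For Wigner and Jacobi matrices, see \cite{BLZ,AZ}.

In all of these results, contributions from different scales multiply as numbers. Fields for which they multiply as matrices have been studied from the side of loop groups and conformal field theory. Pickrell \cite{Pic,Pic2} constructed a bi-invariant probability measure on a completion of the loop group of a compact group. Guillarmou, Kupiainen and Rhodes \cite{GKR} constructed the Wess--Zumino--Witten model with target $\mathrm{SL}_2(\C)/\SU(2)$. Baverez has studied unitarising measures for Kac--Moody algebras and a non-abelian multiplicative chaos on the circle \cite{Bav1,Bav2}; an earlier matrix-valued chaos appears in \cite{CRV}. Our purpose is to show that a field of this kind is already present in a single Haar unitary matrix.

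On the random matrix side, the closest work is that of Gamboa and Rouault \cite{GR}, who extended the theorem of Killip and Nenciu \cite{KN} by showing that the matrix Verblunsky coefficients of the CUE are independent. Related exact computations appear in \cite{Ner,RV}. To our knowledge, the asymptotic behavior of the matrix polynomial itself had not been determined.

\subsection{Model Assumptions.}

Throughout, $k\geq1$ is fixed, $N=kn$, and $n\to\infty$. We write $1$ for identity matrices, $g_{[r]}$ for the upper left $r\times r$ block of $g$, and $\sigma_1(g)\geq\dots\geq\sigma_k(g)$ for the singular values of a $k\times k$ matrix. Constants may depend on $k$.

\begin{definition}\label{def:P}
Let $U$ be Haar distributed on $\UU(N)$, and let $V$ be the $N\times k$ matrix formed by the first $k$ coordinate vectors. The block characteristic polynomial of $U$ is
\[
P_N(z)=\sum_{j=0}^nz^jA_j,\qquad\text{where } A_j\in\C^{k\times k},\quad A_n=1,\quad \sum_{j=0}^nU^jVA_j=0.
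\]
\end{definition}

The matrix $(V,UV,\dots,U^{n-1}V)$ is invertible when $U$ is the cyclic block shift, and hence almost surely. So $P_N$ exists and is unique. In this basis $U$ is the block companion matrix of $P_N$, which gives
\[
\det P_N(z)=\det(z-U).
\]
If $\psi$ is an eigenvector of $U$ with eigenvalue $\lambda$, then $(\psi^*V)P_N(\lambda)=0$. Thus for $k\geq2$ the polynomial depends on the eigenvectors as well as on the spectrum.

\subsection{Main Results.}

Define the Weyl vector $\omega\in\R^k$, and for $s\in\R^k$ an exponent $\xi(s)$, by
\begin{equation}\label{eq:xi}
\omega_r=\frac{k+1}{2}-r,\qquad \xi(s)=\frac{|s+\omega|^2-|\omega|^2}{k}=\frac{|s|^2+2\langle s,\omega\rangle}{k},
\end{equation}
where $|\cdot|$ is the Euclidean norm. Our first result splits $\log|\det(z-U)|=\sum_r\log\sigma_r(P_N(z))$ into $k$ independent log-correlated fields.

\begin{theorem}\label{thm:clt}
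Let $p\geq1$ be fixed, and let $z_1,\dots,z_p$ be points of the unit circle which may depend on $N$. Suppose that the limits
\[
c_{il}=\lim_{N\to\infty}\frac{\log(|z_i-z_l|\vee N^{-1})}{-\log N}
\]
exist. Then the array
\[
\sqrt{\frac{2k}{\log N}}\left(\log\sigma_r\big(P_N(z_i)\big)-\frac{\omega_r}{k}\log N\right),\qquad 1\leq r\leq k,\quad 1\leq i\leq p,
\]
converges in distribution to a centered Gaussian array $(\mathscr N_{r,i})$ with $\E(\mathscr N_{r,i}\mathscr N_{r',l})=\mathbf 1_{r=r'}\,c_{il}$.
\end{theorem}

The centering vanishes for $k=1$, and it cancels in the determinant. It comes from non-commutativity: at a typical point, the condition number of $P_N$ is $N^{1-1/k+\oo(1)}$.

For large values, let $\cS=\{s\in\R^k:s_1\geq\dots\geq s_k\geq0\}$, and for $s\in\cS$ put
\[
\sigma^{2s}(g)=\prod_{r=1}^k\sigma_r(g)^{2s_r}.
\]
These functions are the products of non-negative powers of the norms of the exterior powers of $g$. They include $\|g\|^{2t}$ and $|\det g|^{2t}$.

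\begin{theorem}\label{thm:chaos}
Let $s\in\cS$, and consider the random measures $N^{-\xi(s)}\sigma^{2s}(P_N(e^{\ii\theta}))\rd\theta$ on the circle, with the topology of weak convergence. If $|s|^2<k$, they converge in distribution to a finite random measure which is almost surely non-zero. If $|s|^2>k$, they converge to zero in probability.
\end{theorem}

Theorem \ref{thm:chaos} leads to the following form of the Fyodorov--Hiary--Keating law of large numbers.

\begin{corollary}\label{cor:max}
For every $s\in\cS$, in probability,
\[
\frac1{\log N}\max_{|z|=1}\sum_{r=1}^ks_r\log\sigma_r\big(P_N(z)\big)\longrightarrow\frac{\langle s,\omega\rangle}{k}+\frac{|s|}{\sqrt k}.
\]
In particular, $\max_{|z|=1}\|P_N(z)\|=N^{\frac{k-1}{2k}+\frac1{\sqrt k}+\oo(1)}$.
\end{corollary}

These statements extend the real part of the log-characteristic polynomial. The imaginary part, which counts eigenvalues, is extended by a unitary loop. Let $\D=\{|z|<1\}$ and $\D^*=\{|z|>1\}\cup\{\infty\}$, and multiply $z^{-n}P_N(z)$, viewed on $\D^*$, by $P_N(z)^{-1}$, viewed on $\D$. For $k=1$, with the two factors evaluated at points which are mirror images in the circle, this product is a constant phase times $\exp(-2\ii\im\log\det(1-zU^*))$, $z\in\D$. As $N\to\infty$ the product is too rough to have boundary values, so we describe it by its two factors.

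Call $(g_-,g_+)$ a \emph{normalized pair} if $g_-:\D^*\to\GL_k(\C)$ and $g_+:\D\to\GL_k(\C)$ are holomorphic and $g_-(\infty)=1$. Such a pair is the Birkhoff factorization of a generalized loop $g_-g_+$. A \emph{polynomial loop} is a matrix Laurent polynomial whose values on the unit circle lie in $\SU(k)$.

\begin{theorem}\label{thm:loop}
The pair $(z^{-n}P_N|_{\D^*},\,P_N^{-1}|_{\D})$ converges in distribution, for locally uniform convergence, to a random normalized pair $(g_-,g_+)$. If $h,h'$ are polynomial loops, then almost surely there is a unique $\mathfrak p\in\GL_k(\C[z,z^{-1}])$ such that
\[
\big(hg_-\mathfrak p^{-1},\ \mathfrak p\,g_+h'\big)
\]
is a normalized pair, and this pair has the same law as $(g_-,g_+)$.
\end{theorem}

In short, $h(g_-g_+)h'$ is distributed as $g_-g_+$. The limit is a Haar measure for the loop group, in the sense of Pickrell \cite{Pic}.

\begin{remark}
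For $k=2$ and $s=(2t,0)$, we have $\xi(s)=t^2+t(t+1)$. The first term is the Keating--Snaith exponent of $|\det|^{2t}$. The second is $-2$ times the conformal weight $-t(t+1)/(\ell-2)$ of the model in \cite{GKR}, at level $\ell=4$. We record this only as an observation. We do not identify our limits with the objects of \cite{GKR,Bav1,Bav2}, nor do we address uniqueness of the invariant measure.
\end{remark}

\begin{remark}
Definition \ref{def:P} also makes sense for generalized Wigner matrices, and we expect Theorem \ref{thm:clt} to hold in the bulk in the complex Hermitian case, after subtracting the logarithmic potential. We have not proved this. For $k\geq2$ we know no expression for the singular values of $P_N$ as regular functions of the resolvent, so the comparison methods of \cite{Mody} do not apply directly.
\end{remark}

\subsection{Outline of the paper.}

In Section \ref{sec:prelim} we realize all the $P_N$ on one probability space through a recursion with independent matrix coefficients. Step $j$ of this recursion carries the randomness at spatial scale $1/j$. At a fixed point of the circle, the solution splits into a triangular part, whose diagonal is an explicit multiplicative random walk, and two unitary frames. Section \ref{sec:off} proves convergence away from the circle.

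The main estimate is Proposition \ref{prop:dec}. The recursions at two points use the same coefficients, seen in different random frames. At distance $\delta$, the covariance of their increments is a phase $e^{\ii j\delta}$ times a function of the frames. This function moves by $j^{-1/2}$ at each step, but only by $j^{-1}$ in mean, even under exponential tilting. Summation by parts then shows that the two recursions decouple for $j\gg1/\delta$, with an error that does not grow with the number of steps.

We deduce Theorem \ref{thm:clt} in Section \ref{sec:clt}, and Theorem \ref{thm:chaos} and Corollary \ref{cor:max} in Section \ref{sec:chaos}. In Section \ref{sec:loop} we obtain Theorem \ref{thm:loop} by decomposing the same Haar matrix in two different ways.

\section{Preliminaries}\label{sec:prelim}

Let $m_j=k(j+1)$. Let $a_j$, $j\geq1$, be the upper left $k\times k$ block of a Haar matrix in $\UU(m_j)$, and let $q_0,y_0$ be Haar distributed on $\UU(k)$, all of these being independent. Put $\cF_j=\sigma(q_0,y_0,a_1,\dots,a_j)$ and $\E_j=\E(\,\cdot\mid\cF_j)$. The matrix $a_j$ has density proportional to $\det(1-a^*a)^{m_j-2k}$ on $\{\|a\|<1\}$, with normalizing factor $\OO(j^{k^2})$; see for example \cite{GR}. Its law is invariant under $a\mapsto a^*$, and under $a\mapsto waw'$ for unitary $w,w'$. For deterministic $X,X'$,
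\begin{equation}\label{eq:cov}
\E\big(\Tr(Xa_j)\Tr(X'a_j^*)\big)=\frac{\Tr (XX')}{m_j},\qquad \E\big(\Tr(Xa_j)\Tr(X'a_j)\big)=0.
\end{equation}
The density also gives, for each $t>0$ and all large $j$,
\begin{equation}\label{eq:tails}
\E\|a_j\|^t\leq C_tj^{-t/2},\qquad \E\big((1-\|a_j\|)^{-t}\mathbf 1_{\|a_j\|>1/2}\big)\leq e^{-cj}.
\end{equation}
We will Taylor expand functions of $a_j$ which are smooth on the open ball and bounded by a power of $(1-\|a\|)^{-1}$. The bounds \eqref{eq:tails} justify these expansions in every $L^t$.

For a possibly rectangular matrix with $\|a\|<1$, let $\rho=(1-a^*a)^{1/2}$ and $\tilde\rho=(1-aa^*)^{1/2}$, so that $a\rho=\tilde\rho a$. For square $a$, set
\[
\cA(a)=\begin{pmatrix}\rho^{-1}&\rho^{-1}a^*\\ \tilde\rho^{-1}a&\tilde\rho^{-1}\end{pmatrix}.
\]
We define $k\times k$ matrix polynomials of degree at most $j$ by the matrix Szeg\H{o} recursion (see \cite{DPS})
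\begin{equation}\label{eq:rec}
\begin{pmatrix}q_j(z)\\ y_j(z)\end{pmatrix}=\cA(a_j)\begin{pmatrix}zq_{j-1}(z)\\ y_{j-1}(z)\end{pmatrix}.
\end{equation}
The coefficient of $z^j$ in $q_j$ is $\rho_j^{-1}\cdots\rho_1^{-1}q_0$. We denote its inverse by $C_j$.

\begin{proposition}\label{prop:rep}
For $N=k(j+1)$, the polynomial $P_N$ has the same law as $(zq_j-y_j)C_j$.
\end{proposition}

This is a version of the results of \cite{KN,GR} with the coefficients read in reverse order. We include a proof because Section \ref{sec:loop} requires steps of rank smaller than $k$. Say that a pair $(q,y)$ of $k\times k$ matrix polynomials \emph{represents} $U\in\UU(k+d)$ if there is a $d\times k$ matrix polynomial $\Xi$ with
\begin{equation}\label{eq:represent}
U\begin{pmatrix}q\\ \Xi\end{pmatrix}=\begin{pmatrix}y\\ z\Xi\end{pmatrix}.
\end{equation}
This property is unchanged when $U$ is conjugated by $1_k\oplus W$, $W\in\UU(d)$. Let $E_r(z)=z1_r\oplus1_{k-r}$.

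\begin{lemma}\label{lem:peel}
Let $U$ be Haar on $\UU(k+d)$ and $1\leq r\leq k\wedge d$. Let $a$ be its upper left $k\times r$ block, and complete $a$ by zero columns to a $k\times k$ matrix $\hat a$. There is a Haar matrix $U'\in\UU(k+d-r)$, which is a function of $U$ and is independent of $a$, such that if $(q',y')$ represents $U'$, then
\[
\begin{pmatrix}q\\ y\end{pmatrix}=\cA(\hat a)\begin{pmatrix}E_rq'\\ y'\end{pmatrix}
\]
represents $U$.
\end{lemma}

\begin{proof}
Choose $W\in\UU(d)$, as a function of the first $r$ columns of $U$, so that the first $r$ columns of $\tilde U=(1\oplus W)U(1\oplus W)^{-1}$ consist of the blocks $a,\rho,0$, from top to bottom. Given the first $r$ columns of $U$, the matrix $\tilde U$ is uniform among the unitary matrices beginning with these blocks. Hence
\[
\tilde U=(\Theta\oplus1_{d-r})(1_r\oplus U''),\qquad \Theta=\begin{pmatrix}a&\tilde\rho\\ \rho&-a^*\end{pmatrix}\in\UU(k+r),
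\]
where $U''$ is Haar and independent of $a$. Define $U'$ by $U'(x_1,x_2,x_3)=U''(x_2,x_1,x_3)$, for blocks $x_1,x_2,x_3$ of sizes $r,k-r,d-r$.

Suppose that $(q',y')$ represents $U'$, with auxiliary polynomial $\Xi'$. Let $q_1'$ be the first $r$ rows of $q'$ and $q_2'$ the others, and put $x=\rho^{-1}(zq_1'+a^*y')$. Then $1_r\oplus U''$ maps the column of blocks $(x,q_2',q_1',\Xi')$ to $(x,y',z\Xi')$, and
\[
\Theta\begin{pmatrix}x\\ y'\end{pmatrix}=\begin{pmatrix}\tilde\rho^{-1}(zaq_1'+y')\\ zq_1'\end{pmatrix}.
\]
This is \eqref{eq:represent} for $\tilde U$, with $q=(x,q_2')$, $\Xi=(q_1',\Xi')$, and $y$ as stated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Apply Lemma \ref{lem:peel} $j$ times with $r=k$. This produces independent $a_j,\dots,a_1$ and a final Haar matrix $u\in\UU(k)$. The latter is represented by $(q_0,uq_0)$, where we take $q_0$ Haar and independent. So $(q_j,y_j)$ represents $U$. By \eqref{eq:represent}, $V(zq_j-y_j)$ is $z-U$ times a polynomial. Writing $zq_j-y_j=\sum_lz^l\hat A_l$ and comparing coefficients, the sum $\sum_lU^lV\hat A_l$ telescopes to zero. Multiplication by $C_j$ on the right makes the polynomial monic.
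\end{proof}

From now on we take $P_N=(zq_j-y_j)C_j$ with $j=n-1$.

\begin{lemma}\label{lem:basic}
For $|z|\leq1$, the matrix $y_j(z)$ is invertible and $B_j=zq_jy_j^{-1}$ is a contraction, which is unitary if $|z|=1$. For $|z|\geq1$, the matrix $q_j(z)$ is invertible. For $w\in\UU(k)$ and $\phi\in\R$, each of the processes
\begin{equation}\label{eq:sym}
(wq_j,y_j),\quad (q_jw,y_jw),\quad \big(e^{-\ii j\phi}q_j(e^{\ii\phi}z),y_j(e^{\ii\phi}z)\big),\quad\big(z^jy_j(1/z),z^jq_j(1/z)\big)
\end{equation}
has the same law as $(q_j,y_j)_{j\geq0}$.
\end{lemma}

\begin{proof}
The four processes solve \eqref{eq:rec} with $a_j$ replaced by $a_jw^{-1}$, $a_j$, $e^{\ii j\phi}a_j$ and $a_j^*$ respectively, and their initial values are independent Haar matrices. Next, $\cA(a)$ preserves the form $y^*y-q^*q$, and
\begin{equation}\label{eq:ystep}
y_j=\tilde\rho_j^{-1}(1+a_jB_{j-1})y_{j-1}.
\end{equation}
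The first assertion follows by induction. The second follows from the first and the last symmetry.
\end{proof}

We now describe the recursion at a point $z$ of the circle. Every $g\in\GL_k(\C)$ factors uniquely as a unitary matrix times an upper triangular matrix $T$ with positive diagonal. For $s\in\R^k$ put $s_{k+1}=0$, $\bar s=\sum_rs_r$, and
\[
\Delta_s(g)=\prod_{r=1}^kT_{rr}^{2s_r}=\prod_{r=1}^k\big(\det(g^*g)_{[r]}\big)^{s_r-s_{r+1}}.
\]
Then $\Delta_s(wgT')=\Delta_s(g)\Delta_s(T')$ for $w$ unitary and $T'$ upper triangular. For $s\in\cS$, the function $\Delta_s$ extends continuously to all matrices.

Factor $y_j=K_jT_j$ in this way and put $L_j=B_jK_j$, so that $zq_j=L_jT_j$. Define
\[
b_j=K_{j-1}^*a_jL_{j-1},\qquad v_j=K_j^*L_j,\qquad G(b)=(1-bb^*)^{-1/2}(1+b).
\]
Since $\cA(b)$ preserves $y^*y-q^*q$, we have $G(b)^*G(b)=G(b^*)^*G(b^*)$. The two factorizations therefore share their triangular part:
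\[
G(b)=\kappa(b)\tau(b),\qquad G(b^*)=\lambda(b)\tau(b).
\]
The maps $\kappa,\lambda,\tau$ are smooth on the open ball and equal $1$ at $b=0$. The recursion \eqref{eq:rec} reads $y_j=K_{j-1}G(b_j)T_{j-1}$ and $q_j=L_{j-1}G(b_j^*)T_{j-1}$, that is,
\begin{equation}\label{eq:frames}
T_j=\tau(b_j)T_{j-1},\qquad K_j=K_{j-1}\kappa(b_j),\qquad L_j=zL_{j-1}\lambda(b_j).
\end{equation}
We also note that
\begin{equation}\label{eq:Pfactor}
zq_j-y_j=(B_j-1)y_j=K_j(v_j-1)T_j.
\end{equation}
For fixed $z$, the matrix $b_j(z)$ has the law of $a_j$ and is independent of $\cF_{j-1}$. Hence the logarithm of the diagonal of $T_j(z)$ has independent increments. This use of unitary invariance for matrix products goes back to Newman \cite{New}. The increments have an explicit law, in the spirit of \cite{BHNY}, which we compute in Appendix \ref{app}.

\begin{proposition}\label{prop:law}
The variables $\tau(a_j)_{rr}^2$, $1\leq r\leq k$, are independent. The $r$-th is distributed as the ratio of two independent Gamma variables, with shape $m_j-r+1$ in the numerator and $m_j-2k+r$ in the denominator.
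\end{proposition}

Consequently, for $s$ in a bounded set and $j$ large,
\begin{equation}\label{eq:Lambda}
\Lambda_j(s):=\E\Delta_s(G(a_j))=\prod_{r=1}^k\frac{\Gamma(m_j-r+1+s_r)\,\Gamma(m_j-2k+r-s_r)}{\Gamma(m_j-r+1)\,\Gamma(m_j-2k+r)}=\exp\left(\frac{\xi(s)+\bar s}{j}+\OO(j^{-2})\right).
\end{equation}
For all $j\geq1$, the expansions of the digamma and trigamma functions give
\begin{equation}\label{eq:meanvar}
\E\log\tau(a_j)_{rr}=\Big(\frac{\omega_r}k+\frac12\Big)\frac1j+\OO(j^{-2}),\qquad \operatorname{Var}\log\tau(a_j)_{rr}=\frac1{2kj}+\OO(j^{-2}).
\end{equation}

\section{Convergence off the Circle}\label{sec:off}

\begin{proposition}\label{prop:off}
Almost surely there are holomorphic maps $Y:\D\to\GL_k(\C)$ and $Q:\D^*\to\GL_k(\C)$ such that, locally uniformly,
\[
j^{-1/2}(q_j,y_j)\to(0,Y)\ \text{ on }\D,\qquad j^{-1/2}z^{-j}(q_j,y_j)\to(Q,0)\ \text{ on }\D^*.
\]
In particular, $\sqrt j\,C_j\to Q(\infty)^{-1}$.
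\end{proposition}

\begin{proof}
By the last symmetry in \eqref{eq:sym}, it is enough to work on $\D$. From \eqref{eq:rec},
\[
B_j=z\big(a_j^*+\rho_jB_{j-1}(1+a_jB_{j-1})^{-1}\tilde\rho_j\big).
\]
This gives $\|B_j\|\leq|z|(\|B_{j-1}\|+3\|a_j\|)$ when $\|a_j\|\leq1/2$. The same bound holds otherwise, since $\|B_j\|\leq|z|$ by the Schwarz lemma. Iterating and using \eqref{eq:tails}, we find that for $R<1$, $\sup_{|z|\leq R}\|B_j\|$ is $\OO(j^{-1/2})$ in every $L^t$. In particular it tends to zero almost surely, and it remains to treat $\hat y_j=y_j/\sqrt j$.

By \eqref{eq:ystep}, $\hat y_j=(1+D_j)\hat y_{j-1}$, where
\[
D_j=\sqrt{1-1/j}\ \tilde\rho_j^{-1}(1+a_jB_{j-1})-1.
\]
For large $j$ we have $\E\tilde\rho_j^{-1}=1+\frac1{2j}+\OO(j^{-2})$ and $\E(\tilde\rho_j^{-1}a_j)=0$. Therefore
\[
\E_{j-1}D_j=\OO(j^{-2}),\qquad \E\sup_{|z|\leq R}\|D_j\|^2=\OO(j^{-2}).
\]
By martingale convergence in the Hardy space $H^2$ of $\{|z|<R\}$, the tails $H_j=\sum_{l\geq j}D_l$ exist and tend to zero almost surely, and their norms are $\OO(j^{-1/2})$ in $L^2$. The same holds for the supremum norm on any smaller disc. In that norm $\E(\|H_{j+1}\|\|D_j\|)=\OO(j^{-3/2})$, so $\sum_j\|H_{j+1}\|\|D_j\|<\infty$ almost surely. For large $j$,
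\[
(1+H_{j+1})\hat y_j=\big(1+H_{j+1}D_j(1+H_j)^{-1}\big)(1+H_j)\hat y_{j-1}.
\]
The left side is thus an absolutely convergent product of invertible matrices. It converges uniformly to an invertible limit, and so does $\hat y_j$.
\end{proof}

\section{Decoupling}\label{sec:dec}

For $|z|=1$, $s\in\R^k$ and large $J$, define
\[
W_j^s(z)=\frac{\Delta_s(G(b_j(z)))}{\Lambda_j(s)},\qquad M^s_{J,j}(z)=\prod_{l=J+1}^jW^s_l(z).
\]
Then $(M^s_{J,j}(z))_{j\geq J}$ is a positive martingale with mean one. By \eqref{eq:frames} it is a deterministic multiple of $\Delta_s(y_j(z))/\Delta_s(y_J(z))$. All estimates in this section hold for arbitrary unitary initial values $q_0,y_0$.

Let $\cE$ be a finite dimensional space of smooth functions on $\UU(k)$ which contains the constants and is invariant under complex conjugation and under left and right translations. By the Peter--Weyl theorem, the union of these spaces is dense in the continuous functions. Define an operator on $\cE$ by
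\[
(\Pi_j^sF)(v)=\Lambda_j(s)^{-1}\,\E\Big(\Delta_s(G(a_j))\,F\big(\kappa(a_j)^*v\lambda(a_j)\big)\Big).
\]
It is an average of translations, so it contracts the supremum norm. Terms linear in $a_j$ have mean zero, so $\Pi_j^s=1+\OO(1/j)$.

\begin{proposition}\label{prop:dec}
Fix $p$, $\cE$, and a bounded subset of $\R^k$. There is $C_0$ with the following property. Let $s^1,\dots,s^p$ lie in this subset, let $F_1,\dots,F_p\in\cE$ satisfy $\|F_i\|_\infty\leq1$, and let $z_1,\dots,z_p$ be points of the circle at mutual distances at least $\delta$. If $J'\geq J\geq C_0$ and $J\delta\geq C_0$, then
\[
\left|\E_J\prod_{i=1}^pM^{s^i}_{J,J'}(z_i)F_i(v_{J'}(z_i))-\prod_{i=1}^p\E_J\Big(M^{s^i}_{J,J'}(z_i)F_i(v_{J'}(z_i))\Big)\right|\leq C_0\Big(\frac1{J\delta}+\frac1{\sqrt J}\Big).
\]
\end{proposition}

\begin{proof}
A superscript $i$ indicates evaluation at $z_i$ and $s^i$. We remove the rotation in \eqref{eq:frames} by setting $\tilde L_j^i=z_i^{-j}L_j^i$ and $\tilde v_j^i=z_i^{-j}v_j^i$. Define deterministic functions in $\cE$ by
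\[
u^i_{J'}(v)=F_i(z_i^{J'}v),\qquad u^i_{j-1}=\Pi_j^{s^i}u_j^i.
\]
They are bounded by one, and $u_j^i-u^i_{j-1}=\OO(1/j)$. Since $\cE$ is finite dimensional, the corresponding bounds hold for their derivatives of any fixed order. By construction,
\begin{equation}\label{eq:onestep}
W_j^i\,u_j^i(\tilde v_j^i)=u^i_{j-1}(\tilde v^i_{j-1})+\e_j^i,\qquad \E_{j-1}\e_j^i=0.
\end{equation}
In particular, the second product in the statement is $\prod_iu_J^i(\tilde v_J^i)$.

Expanding the left side of \eqref{eq:onestep} in $b_j^i$, we get
\[
\e_j^i=\Tr(\alpha^i_{j-1}b_j^i)+\Tr(\beta^i_{j-1}b_j^{i*})+\OO(1/j),
\]
where the error is measured in any conditional $L^t$ norm. The matrices $\alpha^i_{j-1},\beta^i_{j-1}$ are smooth functions of $\tilde v^i_{j-1}$ and depend linearly on $u^i_j$. Multiply the $p$ identities \eqref{eq:onestep} and apply $\E_{j-1}$. Terms with one factor $\e$ vanish, terms with at least three are $\OO(j^{-3/2})$, and terms with two are computed by \eqref{eq:cov}. The result is
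\begin{equation}\label{eq:cross}
\E_{j-1}\prod_iW_j^iu_j^i(\tilde v_j^i)=\prod_iu^i_{j-1}(\tilde v^i_{j-1})+\frac1{m_j}\sum_{i\neq l}(z_i\bar z_l)^{j-1}\Phi^{il}_{j-1}+\OO(j^{-3/2}),
\end{equation}
where, for $J\leq j<J'$,
\[
\Phi^{il}_j=\Tr\big(\tilde L^i_j\alpha^i_jK_j^{i*}K_j^l\beta_j^l\tilde L_j^{l*}\big)\prod_{i'\neq i,l}u_j^{i'}(\tilde v_j^{i'}).
\]
The variable $\Phi_j^{il}$ is a function of the frames $(K_j^{i'},\tilde L_j^{i'})_{i'}$ with uniformly bounded derivatives, and this function changes by $\OO(1/j)$ from one index to the next. By \eqref{eq:frames}, the frames are updated by smooth functions of $a_j$ which equal the identity at $a_j=0$. Since $\E a_j=0$, a second order expansion gives
\begin{equation}\label{eq:slow}
\E_{j-1}\Big(\Phi_j^{il}\prod_{i'}W_j^{i'}\Big)=\Phi^{il}_{j-1}+\OO(1/j).
\end{equation}

Let $\mathbf M_j=\prod_iM^i_{J,j}$ and $M^*=\max_{J\leq j\leq J'}\E_J\mathbf M_j$, which is finite by H\"older's inequality. Put $e_j^{il}=\E_J(\mathbf M_j\Phi_j^{il})/m_{j+1}$. By \eqref{eq:slow},
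\[
|e_j^{il}|\leq CM^*/j,\qquad |e_j^{il}-e_{j-1}^{il}|\leq CM^*/j^2.
\]
The partial sums of $(z_i\bar z_l)^j$ are at most $2/\delta$ in absolute value, so summation by parts yields
\[
\Big|\sum_{j=J}^{J'-1}(z_i\bar z_l)^je_j^{il}\Big|\leq\frac{CM^*}{J\delta}.
\]
Now multiply \eqref{eq:cross} by $\mathbf M_{j-1}$, apply $\E_J$, and sum over $j$. The difference in the statement is at most $CM^*((J\delta)^{-1}+J^{-1/2})$.

It remains to bound $M^*$. Taking all $F_i=1$, and any final time between $J$ and $J'$, gives $M^*\leq1+CM^*((J\delta)^{-1}+J^{-1/2})$. Hence $M^*\leq2$ if $C_0$ is large enough.
\end{proof}

Summation by parts against a rotating phase is a standard tool for scalar Pr\"ufer variables, see \cite{KLS}. We next show that $v_j$ equidistributes under the tilted measure, on a logarithmic time scale.

\begin{lemma}\label{lem:mix}
Fix $s$ and $\cE$. There are $c,C>0$ such that for $J'\geq J\geq C$, $|z|=1$, and $F\in\cE$ with Haar mean zero,
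\[
\big|\E_J\big(M^s_{J,J'}(z)F(v_{J'}(z))\big)\big|\leq C(J/J')^c\|F\|_\infty.
\]
\end{lemma}

\begin{proof}
The operators $\mathcal R(b)F=F(\kappa(b)^*\cdot\lambda(b))$ are unitary on $L^2(\UU(k))$ and preserve the mean. Let $\partial_bF$ be the derivative of $\mathcal R(tb)F$ at $t=0$. As $\Pi_j^sF$ is the mean of $\mathcal R(a_j)F$ under a tilted law, $\|F\|_2^2-\|\Pi_j^sF\|_2^2$ is the corresponding variance. By Taylor expansion and \eqref{eq:cov},
\[
\|F\|_2^2-\|\Pi^s_jF\|_2^2=\frac1{2m_j}\sum_b\|\partial_bF\|_2^2+\OO(j^{-3/2})\|F\|_2^2,
\]
where $b$ runs over a real orthonormal basis of $\C^{k\times k}$.

Suppose that $\partial_bF=0$ for all $b$. If $b$ is strictly lower triangular, then to first order $\kappa(tb)=1+t(b-b^*)$ and $\lambda(tb)=1$. The matrices $b-b^*$ generate the Lie algebra of $\SU(k)$, so $F$ is invariant under left translation by $\SU(k)$. If $b=\ii1$, then to first order $\kappa(tb)=e^{\ii t}$ and $\lambda(tb)=e^{-\ii t}$, so $F$ is invariant under scalar phases. Thus $F$ is constant.

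By finite dimensionality, $\|\Pi_j^sF\|_2\leq(1-c/j)\|F\|_2$ for $F$ of mean zero and $j$ large. The conditional expectation in the statement is a value of $\Pi^s_{J+1}\cdots\Pi^s_{J'}$ applied to $F(z^{J'}\cdot)$, and all norms on $\cE$ are equivalent.
\end{proof}

Finally, we compare nearby points before they decouple.

\begin{lemma}\label{lem:near}
For $0<\delta\leq1/4$, $\theta\in\R$ and $1\leq r\leq k$,
\[
\E\big|\log T_j(e^{\ii(\theta+\delta)})_{rr}-\log T_j(e^{\ii\theta})_{rr}\big|\leq Cj\delta\log(1/\delta).
\]
\end{lemma}

\begin{proof}
It suffices to prove this for $\log\det(y_j^*y_j)_{[r]}$. The determinant is a positive trigonometric polynomial of degree at most $rj$, hence a constant times a product of at most $2rj$ factors $|e^{\ii\theta}-\zeta|$. By the third symmetry in \eqref{eq:sym} we may average over $\theta$. So we need only show that, uniformly in $\zeta\in\C$,
\[
\int_0^{2\pi}\big|\log|e^{\ii(\theta+\delta)}-\zeta|-\log|e^{\ii\theta}-\zeta|\big|\rd\theta\leq C\delta\log(1/\delta).
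\]
By inversion and rotation, assume $\zeta\in[0,1]$. Then $c|\theta|\leq|e^{\ii\theta}-\zeta|\leq2$ for $|\theta|\leq\pi$. On $|\theta|\leq2\delta$ we bound the two logarithms separately. Elsewhere their difference is at most $C\delta/|\theta|$.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

We first replace the singular values of $P_N$ by the diagonal of $T_j$. For $j\geq1$ define $X_j(z)\in\R^k$ by
\[
X_j(z)_r=\log T_j(z)_{rr}-\Big(\frac{\omega_r}k+\frac12\Big)\log j.
\]

\begin{lemma}\label{lem:reduce}
The variables $\log\sigma_r(P_N(z))-\frac{\omega_r}k\log N-X_{n-1}(z)_r$ are tight, uniformly over deterministic points $z$ of the circle.
\end{lemma}

\begin{proof}
Let $j=n-1$. By \eqref{eq:Pfactor}, $P_N=(B_j-1)(y_j/\sqrt j)(\sqrt j\,C_j)$. The matrix $B_j(z)$ is Haar distributed by the first symmetry in \eqref{eq:sym}, and $\sqrt j\,C_j$ has an invertible limit. Hence the two outer factors and their inverses are tight, and so is $\log\sigma_r(P_N)-\log\sigma_r(y_j)+\frac12\log j$.

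If $g=\diag(\sigma_1,\dots,\sigma_k)$ has decreasing positive entries and $w$ is unitary, the Cauchy--Binet formula gives, with $\sigma_{k+1}=0$,
\begin{equation}\label{eq:CB}
|\det w_{[r]}|^2\leq\frac{\det\big((gw)^*gw\big)_{[r]}}{(\sigma_1\cdots\sigma_r)^2}\leq1\wedge\Big(|\det w_{[r]}|^2+\frac{\sigma_{r+1}^2}{\sigma_r^2}\Big).
\end{equation}
By the second symmetry in \eqref{eq:sym}, the right unitary factor in the singular value decomposition of $y_j(z)$ may be taken Haar distributed. So \eqref{eq:CB} shows that $\sum_{i\leq r}(\log\sigma_i(y_j)-\log(T_j)_{ii})$ is tight for each $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Lemma \ref{lem:reduce}, it is enough to consider $\sqrt{2k/\log N}\,X_{n-1}(z_i)$. List the numbers $c_{il}$, together with $0$ and $1$, as $0=\gamma_0<\dots<\gamma_d=1$. Fix a small $\e>0$, and for $1\leq u\leq d$ put
\[
J_u=\lfloor N^{\gamma_{u-1}+\e}\rfloor,\qquad J_u'=\lfloor N^{\gamma_u-\e}\rfloor,\qquad X^{u,i}=X_{J_u'}(z_i)-X_{J_u}(z_i).
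\]
The increments at one point are independent, so \eqref{eq:meanvar} gives
\begin{equation}\label{eq:omit}
\E\Big|X_{n-1}(z_i)-\sum_uX^{u,i}\Big|^2\leq C(1+\e\log N).
\end{equation}

Fix $u$. By the triangle inequality, the relation $c_{il}\geq\gamma_u$ is an equivalence relation on $\{1,\dots,p\}$. If $i$ and $l$ are equivalent, then $|z_i-z_l|\leq N^{-\gamma_u+\oo(1)}$, and $X^{u,i}-X^{u,l}\to0$ in probability by Lemma \ref{lem:near}. Otherwise $J_u|z_i-z_l|\geq N^{\e-\oo(1)}$.

Choose a set $I_u$ of representatives, and vectors $t^{u,i}\in\R^k$ for $i\in I_u$. Apply Proposition \ref{prop:dec} with $F_i=1$ and $s^i=\frac12\sqrt{2k/\log N}\,t^{u,i}$. Together with \eqref{eq:Lambda}, it gives
\[
\E_{J_u}\exp\Big(\sqrt{\frac{2k}{\log N}}\sum_{i\in I_u}\langle t^{u,i},X^{u,i}\rangle\Big)=(1+\oo(1))\exp\Big(\frac{\gamma_u-\gamma_{u-1}-2\e}2\sum_{i\in I_u}|t^{u,i}|^2\Big),
\]
with a deterministic bound on the error. We use this successively for $u=d,\dots,1$. By convergence of Laplace transforms, the vectors $\sqrt{2k/\log N}\,X^{u,i}$, $i\in I_u$, $1\leq u\leq d$, converge jointly to independent centered Gaussian vectors with covariances $(\gamma_u-\gamma_{u-1}-2\e)1_k$.

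Finally let $\e\to0$, using \eqref{eq:omit}. The limiting covariance between the points $i$ and $l$ is the identity matrix times $\sum_u(\gamma_u-\gamma_{u-1})\mathbf 1_{c_{il}\geq\gamma_u}=c_{il}$.
\end{proof}

\section{Proof of Theorem \ref{thm:chaos} and Corollary \ref{cor:max}}\label{sec:chaos}

We identify $\theta$ with $e^{\ii\theta}$, normalize $\rd\theta$ to have mass one, and write $|\theta-\theta'|$ for the distance on the circle. The first steps of the recursion have heavy tails. We therefore fix a large $J_0=J_0(s)$, and throughout this section take all expectations conditionally on $\cF_{J_0}$. Convergence in probability and tightness under the conditional laws imply the same statements unconditionally.

We begin with the measure-valued martingale $M_j(\theta)\rd\theta$, where $M_j=M^s_{J_0,j}$. The proof of the next lemma is the truncated second moment method, as in \cite{Ber}, with Proposition \ref{prop:dec} in place of Gaussian independence.

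\begin{lemma}\label{lem:UI}
Let $|s|^2<k$. Then $M_j\rd\theta$ converges weakly, almost surely, to an almost surely non-zero measure $\mu$, and the masses $Z_j=\int M_j\rd\theta$ are uniformly integrable. Moreover, as $\e\to0$,
\begin{equation}\label{eq:diag}
\iint_{|\theta-\theta'|\leq\e}M_j(\theta)M_j(\theta')\rd\theta\rd\theta'\longrightarrow0\quad\text{in probability, uniformly in }j.
\end{equation}
\end{lemma}

\begin{proof}
Weak convergence follows from the martingale convergence theorem. For the other claims, start from any time $J\geq J_0$. The constants below depend neither on $J$ nor on the past.

Let $\gamma=|s|^2/k$, and choose $t\in(0,1)$ and $\gamma'$ with $(1+t)\gamma<\gamma'<1$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:Mmom}
\E_JM_{J,j}(\theta)^{1+t}\leq C(j/J)^{t(1+t)\gamma},\qquad \E_JM_{J,j}(\theta)^2\leq C(j/J)^{2\gamma}.
\end{equation}
Call the times $2^iJ$, $i\geq0$, dyadic. For $R\geq1$, let $\mathcal G_j(\theta)$ be the event that $M_{J,l}(\theta)\leq R(l/J)^{\gamma'}$ at all dyadic times $l\leq j$. The martingale property and \eqref{eq:Mmom} give
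\begin{equation}\label{eq:bad}
\E_J\big(M_{J,j}(\theta)\mathbf 1_{\mathcal G_j(\theta)^c}\big)\leq C\sum_{i\geq0}R^{-t}2^{it((1+t)\gamma-\gamma')}\leq CR^{-t}.
\end{equation}
We claim that
\begin{equation}\label{eq:good}
\E_J\big(M_{J,j}(\theta)\mathbf 1_{\mathcal G_j(\theta)}M_{J,j}(\theta')\big)\leq CR\,|\theta-\theta'|^{-\gamma'}.
\end{equation}
Let $l$ be the first dyadic time with $l|e^{\ii\theta}-e^{\ii\theta'}|\geq C_0$, or the last dyadic time not exceeding $j$ if that comes earlier. Then
\[
\E_l\big(M_{l,j}(\theta)M_{l,j}(\theta')\big)\leq C.
\]
In the first case this is Proposition \ref{prop:dec}. In the second we have $j<2l$, and it follows from \eqref{eq:Mmom} and the Cauchy--Schwarz inequality. On $\mathcal G_j(\theta)$ we have $M_{J,l}(\theta)\leq R(l/J)^{\gamma'}\leq CR|\theta-\theta'|^{-\gamma'}$, while $\E_JM_{J,l}(\theta')=1$. This proves \eqref{eq:good}.

Since $\gamma'<1$, the mass $\int M_{J,j}\rd\theta$ is the sum of a non-negative variable of mean at most $CR^{-t}$ and a non-negative variable of second moment at most $CR$. For $J=J_0$, this gives uniform integrability. To obtain \eqref{eq:diag}, split the integral according to $\mathcal G_j(\theta)$. One part has mean at most $CR\e^{1-\gamma'}$. The other is at most $Z_j$ times a variable of mean at most $CR^{-t}$. Let $\e\to0$ and then $R\to\infty$.

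Finally, fix $R$ so that \eqref{eq:bad} is at most $1/4$. By the Paley--Zygmund inequality, $\int M_{J,j}\rd\theta\geq1/2$ with conditional probability at least some $c>0$, and the same holds for its limit as $j\to\infty$. Since $M_j=M_JM_{J,j}$ and $M_J$ is continuous and positive, $\P(\mu\neq0\mid\cF_J)\geq c$ for every $J$. L\'evy's zero-one law gives $\mu\neq0$ almost surely.
\end{proof}

By \eqref{eq:Pfactor}, the characteristic polynomial also contains a factor $v_j-1$, which oscillates on the microscopic scale. The next lemma averages it out. For the scalar case, compare \cite{LN}.

\begin{lemma}\label{lem:micro}
Let $|s|^2<k$. If $f$ is continuous on the circle and $F$ is continuous on $\UU(k)$, with Haar mean $\langle F\rangle$, then
\[
\int f(\theta)M_j(\theta)F(v_j(\theta))\rd\theta\longrightarrow\langle F\rangle\int f\rd\mu\qquad\text{in }L^1.
\]
\end{lemma}

\begin{proof}
For constant $F$, this follows from Lemma \ref{lem:UI}. By uniform approximation we may then assume that $F$ is real, has mean zero, and lies in some space $\cE$. Denote the integral by $I_j$. Since $|I_j|\leq CZ_j$, it is enough to show that $I_j\to0$ in probability.

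Fix a large $A$ and let $J=\lfloor j/A\rfloor$. Lemma \ref{lem:mix} gives $|\E_JI_j|\leq CA^{-c}Z_J$. For the conditional variance, use \eqref{eq:Mmom} for pairs of points within distance $\e$, and Proposition \ref{prop:dec} for the others. For large $j$,
\[
\E_J|I_j-\E_JI_j|^2\leq C_A\iint_{|\theta-\theta'|\leq\e}M_J(\theta)M_J(\theta')\rd\theta\rd\theta'+C\Big(\frac1{J\e}+\frac1{\sqrt J}\Big)Z_J^2.
\]
By \eqref{eq:diag}, the left side tends to zero in probability as $j\to\infty$. Since $\E Z_J=1$, we conclude by letting $A\to\infty$.
\end{proof}

To pass from $\Delta_s$ to singular values, we use the spherical function $\varphi_s(g)=\int_{\UU(k)}\Delta_s(gw)\rd w$.

\begin{lemma}\label{lem:spherical}
For each $s\in\cS$, the variables $N^{-\xi(s)}\int\sigma^{2s}(P_N)\rd\theta$ are tight. There is $c_s>0$ such that
\[
N^{-\xi(s)}\int\big|\varphi_s(P_N)-c_s\sigma^{2s}(P_N)\big|\rd\theta\longrightarrow0\quad\text{in probability}.
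\]
\end{lemma}

\begin{proof}
Let $c_s=\int\prod_r|\det w_{[r]}|^{2(s_r-s_{r+1})}\rd w$. Positive powers are H\"older continuous on $[0,1]$, so \eqref{eq:CB} gives, for small $t>0$,
\begin{equation}\label{eq:sph}
0\leq\varphi_s(g)-c_s\sigma^{2s}(g)\leq C\sum_{r<k:\ s_r>s_{r+1}}\sigma^{2s}(g)\Big(\frac{\sigma_{r+1}(g)}{\sigma_r(g)}\Big)^{2t}.
\end{equation}
With $j=n-1$, it follows from \eqref{eq:Pfactor} and the lower bound in \eqref{eq:sph} that
\[
\sigma^{2s}(P_N)\leq C\|C_j\|^{2\bar s}\varphi_s(y_j).
\]
For each $w$, the pair $(q_jw,y_jw)$ solves \eqref{eq:rec}. Hence \eqref{eq:Lambda} gives $\E\varphi_s(y_j)\leq Cj^{\xi(s)+\bar s}\varphi_s(y_{J_0})$. As $\sqrt j\,C_j$ converges, the first claim follows.

Each term on the right of \eqref{eq:sph} equals $\sigma^{2s'}(g)$, where $s'$ is obtained from $s$ by moving an amount $t$ from coordinate $r$ to coordinate $r+1$. If $2t\leq s_r-s_{r+1}$, then $s'\in\cS$ and
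\[
k\big(\xi(s')-\xi(s)\big)=-2t(s_r-s_{r+1}+1-t)<0.
\]
The second claim therefore follows from the first, applied to $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos} for $|s|^2<k$]
Let $j=n-1$ and $F_s(v)=\Delta_s(v-1)$. This function is continuous and non-negative, with positive Haar mean. By \eqref{eq:Pfactor} and \eqref{eq:Lambda},
\[
j^{-\xi(s)-\bar s}\Delta_s(zq_j-y_j)=(c+\oo(1))\,\Delta_s(y_{J_0})\,M_j\,F_s(v_j),
\]
where $c>0$ and the error is deterministic. Fix a continuous function $f$. For $w\in\UU(k)$, Lemma \ref{lem:micro} applied to the solution $(q_jw,y_jw)$ shows that
\[
I_j(w)=j^{-\xi(s)-\bar s}\int f\,\Delta_s\big((zq_j-y_j)w\big)\rd\theta
\]
converges in $L^1$. Also $\E|I_j(w)|$ is bounded uniformly in $j$ and $w$. By dominated convergence, $I_j$ converges to a limit $I$ in $L^1(\P\otimes\rd w)$. If $f=1$, then $I>0$ almost everywhere, by Lemma \ref{lem:UI}.

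It remains to insert the factor $C_j$. For $H\in\GL_k(\C)$, write $Hw=w'T$ with $w'$ unitary and $T$ upper triangular with positive diagonal. The map $w\mapsto w'$ is a diffeomorphism of $\UU(k)$ which depends smoothly on $H$, and $\Delta_s(gHw)=\Delta_s(gw')\Delta_s(Hw)$. Changing variables,
\[
\varphi_s(gH)=\int\Delta_s(gw)\,\pi_H(w)\rd w,
\]
where $\pi_H(w)$ is positive, jointly continuous, and does not depend on $g$. Take $H=\sqrt j\,C_j$, which converges to $Q(\infty)^{-1}$. We obtain, in probability,
\[
j^{-\xi(s)}\int f\,\varphi_s(P_N)\rd\theta=\int I_j(w)\,\pi_{\sqrt jC_j}(w)\rd w\longrightarrow\int I(w)\,\pi_{Q(\infty)^{-1}}(w)\rd w.
\]
For $f=1$ the limit is almost surely positive and finite. By Lemma \ref{lem:spherical} we may replace $\varphi_s$ by $c_s\sigma^{2s}$. Since the circle is compact, convergence in probability for every continuous $f$ implies convergence of the random measures.
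\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
Assume $s\neq0$. Let $\mathfrak m_N=\max_{|z|=1}\sigma^{2s}(P_N)$, $\mathcal Z_N(t)=\int\sigma^{2ts}(P_N)\rd\theta$, and $t_*=\sqrt k/|s|$. We must show that $\log\mathfrak m_N/\log N$ converges to
\[
x_*=\frac{2\langle s,\omega\rangle}k+\frac{2|s|}{\sqrt k}=\frac{1+\xi(t_*s)}{t_*}=\frac{\mathrm d}{\mathrm dt}\Big|_{t=t_*}\xi(ts).
\]
The logarithm of the norm of a holomorphic matrix function is subharmonic. Applying this to the exterior powers of $P_N$, we see that $F(z)=\sigma^{2t_*s}(P_N(z))$ is subharmonic, and so is $|z|^{2nt_*\bar s}F(1/z)$. Hence the mean of $F$ on any circle of radius at most $1+1/n$ about the origin is at most $C\mathcal Z_N(t_*)$. The sub-mean inequality on discs of radius $1/n$ now gives $\mathfrak m_N^{t_*}\leq Cn\mathcal Z_N(t_*)$. By Lemma \ref{lem:spherical},
\begin{equation}\label{eq:upper}
N^{-x_*}\mathfrak m_N\quad\text{is tight.}
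\end{equation}

For the lower bound, let $0<t'<t<t_*$. Then $\mathcal Z_N(t)\leq\mathfrak m_N^{t-t'}\mathcal Z_N(t')$. By the subcritical case of Theorem \ref{thm:chaos}, with an error tending to zero in probability,
\[
\frac{\log\mathfrak m_N}{\log N}\geq\frac{\xi(ts)-\xi(t's)}{t-t'}-\oo(1).
\]
The quotient tends to $x_*$ as $t,t'\uparrow t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos} for $|s|^2>k$]
Now $t_*<1$, and $\mathcal Z_N(1)\leq\mathfrak m_N^{1-t_*}\mathcal Z_N(t_*)$. By \eqref{eq:upper} and Lemma \ref{lem:spherical}, this is a tight variable times $N$ to the power
\[
(1-t_*)x_*+\xi(t_*s)=x_*-1=\xi(s)-\Big(\frac{|s|}{\sqrt k}-1\Big)^2<\xi(s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:loop}}\label{sec:loop}

The convergence follows from Propositions \ref{prop:rep} and \ref{prop:off}, with
\[
g_-=Q\,Q(\infty)^{-1},\qquad g_+=-Q(\infty)\,Y^{-1}.
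\]
To discuss invariance, consider pairs $(f_-,f_+)$ of holomorphic $\GL_k(\C)$-valued functions on $\D^*\setminus\{\infty\}$ and $\D\setminus\{0\}$, meromorphic at the punctures. Declare such a pair equivalent to $(f_-\mathfrak p^{-1},\mathfrak pf_+)$ for every $\mathfrak p\in\GL_k(\C[z,z^{-1}])$, and write $[f_-,f_+]$ for its class. If two normalized pairs are equivalent, then $\mathfrak p$ is holomorphic at $0$ and at $\infty$, with $\mathfrak p(\infty)=1$, so $\mathfrak p=1$. This proves the uniqueness in the theorem.

Loops act on classes by $h[f_-,f_+]h'=[hf_-,f_+h']$. We have to show that this action preserves the law of $\mathbf g=[Q,-Y^{-1}]$. For $k=1$ there is nothing to prove, so let $k\geq2$.

\begin{proposition}\label{prop:gen}
For $w\in\UU(k)$, let $h(z)=z^{-1}E_{k-1}(z)\,w\,E_1(z)$. Then $h\mathbf g$ has the law of $\mathbf g$.
\end{proposition}

\begin{proof}
Let $U$ be Haar on $\UU(k(j+2))$. As in the proof of Proposition \ref{prop:rep}, $j+1$ steps of rank $k$ give a pair $(q^\sharp,y^\sharp)$ which represents $U$ and has the law of $(q_{j+1},y_{j+1})$.

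We decompose the same $U$ in a second way. Apply Lemma \ref{lem:peel} with $r=k-1$, obtaining a block $a'$ and a Haar matrix $U'$. The matrix $U'(w\oplus1)$ is again Haar, and if $(q,y)$ represents it, then $(wq,y)$ represents $U'$. Apply the lemma to $U'(w\oplus1)$ with $r=1$, obtaining a block $a''$, and finish with $j$ steps of rank $k$. Then $U$ is also represented by
\begin{equation}\label{eq:natural}
\begin{pmatrix}q^\natural\\ y^\natural\end{pmatrix}=\cA(\hat a')\begin{pmatrix}E_{k-1}w&0\\0&1\end{pmatrix}\cA(\hat a'')\begin{pmatrix}E_1&0\\0&1\end{pmatrix}\begin{pmatrix}q\\ y\end{pmatrix},
\end{equation}
where $(q,y)$ has the law of $(q_j,y_j)$.

Eliminating $\Xi$ from \eqref{eq:represent}, we see that both representing pairs satisfy $y=Sq$ for the same rational function $S(z)=U_{11}+U_{12}(z-U_{22})^{-1}U_{21}$. Therefore
\begin{equation}\label{eq:pj}
\mathfrak p_j:=(q^\sharp)^{-1}q^\natural=(y^\sharp)^{-1}y^\natural.
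\end{equation}
By Lemma \ref{lem:basic}, the first expression has no finite pole in $|z|\geq1$ and the second has none in $|z|\leq1$. So $\mathfrak p_j$ is entire.

As $j\to\infty$, the matrices $\cA(\hat a')$ and $\cA(\hat a'')$ tend to the identity in probability. By Proposition \ref{prop:off}, tightness, and Skorokhod's theorem, we may pass to a subsequence along which this convergence is almost sure, and along which both $(q,y)$ and $(q^\sharp,y^\sharp)$, rescaled as in that proposition, converge almost surely. Call the limits $(Q,Y)$ and $(Q^\sharp,Y^\sharp)$. They have the same law. From \eqref{eq:natural},
\[
j^{-1/2}y^\natural\to Y\ \text{ on }\D,\qquad j^{-1/2}z^{-j-1}q^\natural\to hQ\ \text{ on }\{1<|z|<\infty\}.
\]
By \eqref{eq:pj} and the maximum principle, $\mathfrak p_j$ converges locally uniformly on $\C$ to an entire function $\mathfrak p$, with
\[
\mathfrak p=(Q^\sharp)^{-1}hQ\ \text{ for }|z|>1,\qquad \mathfrak p=(Y^\sharp)^{-1}Y\ \text{ for }|z|<1.
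\]
The first formula shows that $\mathfrak p(z)=\OO(|z|)$ at infinity, so $\mathfrak p$ is a polynomial. Since $\det h=\det w$, it also shows that $\det\mathfrak p$ has a finite non-zero limit at infinity, and is therefore a non-zero constant. Thus $\mathfrak p\in\GL_k(\C[z])$, and
\[
[hQ,-Y^{-1}]=[hQ\mathfrak p^{-1},-\mathfrak pY^{-1}]=[Q^\sharp,-(Y^\sharp)^{-1}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
By the first symmetry in \eqref{eq:sym}, the law of $\mathbf g$ is invariant under left multiplication by constant unitary matrices. The matrix $z^{-1}E_{k-1}$ is conjugate to $E_1^{-1}$ by a permutation. Hence Proposition \ref{prop:gen} gives invariance under left multiplication by $E_1^{-1}wE_1$, for all $w\in\UU(k)$.

By \cite[Proposition 5.2.5]{PS}, the group of polynomial loops in a simply connected compact group is generated by the copies of $\SU(2)$ attached to the simple affine roots. For $\SU(k)$, all but one of these copies consist of constant loops. The remaining one is $E_1^{-1}\SU(2)E_1$, with $\SU(2)$ acting on the first and last coordinates. This proves invariance under left multiplication by every polynomial loop.

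For right multiplication, note that the block characteristic polynomial of $U^{-1}$ is $z^nP_N(1/z)P_N(0)^{-1}$. Since $U^{-1}$ is Haar, the law of $\mathbf g$ is invariant under the involution
\[
[f_-(z),f_+(z)]\longmapsto[f_+(1/z)^{-1},f_-(1/z)^{-1}].
\]
This involution converts right multiplication by $h'(z)$ into left multiplication by the polynomial loop $h'(1/z)^{-1}$, which completes the proof.
\end{proof}

\appendix
\section{Calculation of the One-Step Law}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:law}]
Write $m=m_j$ and $a=a_j$. We make the Cayley transform $a=2(1+\zeta)^{-1}-1$, where $\zeta=x+\ii x'$ with $x,x'$ Hermitian and $x>0$. Its real Jacobian is a constant times $|\det(1+\zeta)|^{-4k}$, and
\[
1-aa^*=4(1+\zeta)^{-1}x(1+\zeta^*)^{-1}.
\]
It follows that $G(a)^*G(a)=(1+a^*)(1-aa^*)^{-1}(1+a)=x^{-1}$, and that $\zeta$ has density proportional to
\[
(\det x)^{m-2k}\,|\det(1+\zeta)|^{-2m}.
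\]
Substituting $x'=(1+x)^{1/2}x''(1+x)^{1/2}$ and integrating over $x''$, we find that $x$ has density proportional to $(\det x)^{m-2k}\det(1+x)^{k-2m}$. Inversion of Hermitian matrices has Jacobian $(\det H)^{-2k}$ at $H$. So $H=x^{-1}=\tau(a)^*\tau(a)$ has density proportional to
\begin{equation}\label{eq:beta}
(\det H)^{m-k}\det(1+H)^{k-2m}.
\end{equation}

Let $Z_1,Z_2$ be independent complex Wishart matrices, with densities proportional to $(\det Z)^{m-k}e^{-\Tr Z}$ and $(\det Z)^{m-2k}e^{-\Tr Z}$ respectively. Write $Z_1=T^*T$ and $Z_2=RR^*$, with $T,R$ upper triangular with positive diagonals. By the Bartlett decomposition, applied to $Z_2$ with the coordinates reversed, the variables $T_{rr}^2$ and $R_{rr}^2$ are independent Gamma variables of shapes $m-r+1$ and $m-2k+r$.

Given $Z_2$, the matrix $(TR^{-1})^*(TR^{-1})$ has density proportional to $(\det Z_2)^m(\det H)^{m-k}e^{-\Tr (Z_2H)}$, with a constant that does not depend on $Z_2$. Since
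\[
\int_{Z>0}(\det Z)^{2m-2k}e^{-\Tr (Z(1+H))}\rd Z=C\det(1+H)^{k-2m},
\]
its unconditional density is \eqref{eq:beta}. By uniqueness of the Cholesky factorization, $\tau(a)$ has the law of $TR^{-1}$, whose diagonal entries are $T_{rr}/R_{rr}$.
\end{proof}

\end{document}
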